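# Composition dynamics of coupled Bose condensates beyond the quasi-classical regime

Claude

*Autonomous unpublished manuscript*

**Abstract**

The collective models for two interconverting Bose condensates are solved for large atom number $N$ when the system starts from a dynamically unstable condensate. The composition follows the classical separatrix pulse, with arrival times governed by a coherent sum of explicit, $N$-independent amplitudes. The error is $O((1+|t|)N^{-1+\delta})$ for every $\delta>0$, so the solution holds almost up to times of order $N$. A classical ensemble can reproduce two pulses. None reproduces three, even in the thermodynamic limit.

## 1 Introduction

Coherent interconversion has been observed both between two atomic condensates [1] and between atomic and molecular condensates [2]. Salgueiro, Nemes, Sampaio and de Toledo Piza [3] described the atom-atom ($AA$) and Feshbach resonance ($FR$) cases by collective quasi-spin models. They derived classical equations in the thermodynamic limit and found numerically that this limit is approached quickly. For the parameters they used, however, each model has an unstable condensate, which is classically stationary but decays in a time of order $\ln N$ [4]. The limit at fixed time says nothing about what follows.

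Several parts of this later evolution are understood. Colin de Verdière and Parisse [5] found the quantization rules at a smooth saddle, which involve a Gamma function phase; see also [6] for spin systems and [7] for the semiclassical $FR$ spectrum. For the related Tavis-Cummings model, Babelon, Cantini and Douçot [8] and Keeling [9] used matched WKB expansions to study the critical levels and the resulting train of pulses. Recurrences on the scale $\ln N$ are discussed in [10], and Lablée [11] proved revivals of autocorrelation functions in a double well. Mathew and Tiesinga [12] solved unstable quenches within the truncated Wigner approximation, and a recent scheme [13] restores interference between the classical trajectories.

The closest rigorous result on the evolution of observables known to us is due to Paul [14]. He followed a wave packet through $l$ passages along a figure-eight separatrix, with error $\hbar^{a}|\ln\hbar|^{l/2}$, $a<1/10$. With $\hbar\sim1/N$, this reaches times of order $\ln^2N/\ln\ln N$.

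In this paper we obtain the evolution of the composition in both models up to times $N^{1-\delta}$, including the regime in which many passages overlap and interfere. The result is Eq. (28), whose error grows only linearly with time. We then use it to prove that no choice of random initial conditions makes the classical equations of [3] correct through the third pulse.

## 2 Collective dynamics near an unstable condensate

We use the single-mode Hamiltonians of [3], with $\hbar=1$, $N=2M$ atoms and density $n=N/V$. Let $|k\rangle$, $0\le k\le M$, be the state in which $2k$ atoms have left the unstable condensate. The converted fraction is the diagonal operator $X$ with eigenvalues $x_k=k/M$. As verified below, both Hamiltonians have, up to a constant, the form

$$(Hu)_k=c_ku_{k+1}+d_ku_k+c_{k-1}u_{k-1},\tag{1}$$

$$d_k=(k+\nu)\,{\cal A}(x_k,1/M),\qquad c_k^2=(k+1)(k+2\nu)\,{\cal G}(x_k,1/M).\tag{2}$$

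Here $\nu>0$, the functions ${\cal A},{\cal G}$ are smooth, ${\cal G}(1,\cdot)=0$, and $c_k>0$ for $0\le k<M$. We write $A(x)={\cal A}(x,0)$ and $B(x)^2={\cal G}(x,0)$, with $B>0$ on $[0,1)$. The function

$$D(x)=4B(x)^2-A(x)^2\tag{3}$$

is a concave polynomial of degree at most two. No other property of the models will be used.

The condensate is unstable when $\gamma^2\equiv D(0)>0$, which we assume. Since $D(1)\le0$, the polynomial $D$ has a unique zero $x_*$ in $(0,1]$, and $D_*'\equiv D'(x_*)<0$. Except in Secs. 2.1 and 2.2 we use units in which $\gamma=1$.

The classical Hamiltonian of [3] is ${\cal E}=x(A+2B\cos\varphi)$, with $\varphi$ conjugate to $x$. It gives

$$\dot x^2=4x^2B^2-({\cal E}-xA)^2 .\tag{4}$$

On the separatrix ${\cal E}=0$ one has $\dot x^2=x^2D$, which is solved by the pulse

$$\xi(\tau)=\frac{2}{|D_*'|\cosh\tau-D'(0)} .\tag{5}$$

Its inverse on $\tau\ge0$ satisfies

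$$\tau(x)=\int_x^{x_*}\frac{dy}{y\sqrt D}=\ln\frac{4}{|D_*'|x}-\int_0^x\big(D^{-1/2}-1\big)\frac{dy}{y}.\tag{6}$$

With $B_0=B(0)$, the time between quantum pulses will turn out to be set by

$$T=2\ln\frac{4M}{B_0|D_*'|}.\tag{7}$$

### 2.1 Two atomic condensates

In the symmetric case, $\epsilon_a=\epsilon_b$ and $\lambda_a=\lambda_b=\lambda_0$, the Hamiltonian is $2\alpha J_x-gJ_z^2/N$, where $g=n(\lambda-\lambda_0)$ and we take $\alpha>0$. Let $|k\rangle$ have $2k$ atoms in the mode $(a+b)/\sqrt2$, so that $X=(1+J_x/J)/2$. These states span an invariant subspace. With a suitable choice of their signs, Eq. (2) holds with $\nu=1/4$ and

$${\cal A}=4\alpha-g(1-x)-\frac{g}{4M},\qquad {\cal G}=\frac{g^2}{4}(1-x)\Big(1-x-\frac1{2M}\Big).$$

Thus $D=8\alpha[g(1-x)-2\alpha]$, and instability means $g>2\alpha$. This is the "weak laser" regime of [3], where $g=0.5$ and $\alpha=0.1$.

### 2.2 Atomic and molecular condensates

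Here $|k\rangle$ has $2k$ atoms and $M-k$ molecules, so that $X=(1-J_z/J)/2$. The conversion term $\alpha V^{-1/2}(a^{\dagger2}b+b^\dagger a^2)$ gives $\nu=1/4$ and ${\cal G}=2n\alpha^2(1-x)$. The remaining terms are quadratic in $k$ and give ${\cal A}=A+{\rm const}/M$, with

$$A=2\epsilon_a-\epsilon_b+n\Big(\lambda-\frac{\lambda_b}2\Big)+n\Big(\lambda_a+\frac{\lambda_b}4-\lambda\Big)x .$$

The molecular condensate is unstable when $A(0)^2<8n\alpha^2$. The "small detuning" example of [3] is of this kind, with $D=7/4-13x/4-x^2/16$. The case $A(1)=0$, in which the separatrix passes through the pure atomic state, is included.

## 3 Stationary states near the separatrix

Fix a small $\delta>0$ and put $\Lambda=M^\delta$ and $m=\lceil M^{2\delta}\rceil$. We consider real energies $|E|\le3\Lambda$. The symbol $O(\varepsilon)$ means $O(M^{-1+C\delta})$ uniformly in $E$. The constant $C$ in the exponent may change from line to line but does not depend on $\delta$. Small positive constants are denoted by $\kappa$. We define

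$$\Theta(E)=ET-2\arg\Gamma(\nu+iE),\qquad \Theta'(E)=T-2\,{\rm Re}\,\psi(\nu+iE),\tag{8}$$

where $\psi=\Gamma'/\Gamma$ and the argument is continuous and vanishes at $E=0$. In our window $\Theta'\ge T/2$ for large $M$.

Choose constants $0<y_1<y_2<y_3<x_*$ such that $(x^2D)'\le-\kappa$ on $[y_2,1]$, which is possible because $D$ is concave. Let $\chi\ge0$ be smooth, equal to $0$ for $x\le y_1$ and to $1$ for $x\ge y_2$. For $x<x_*$ define $q(x)\in(0,\pi)$ by $\cos q=-A/2B$. Then $2B\sin q=\sqrt D$. We write $q_0=q(0)$.

### 3.1 The undepleted limit

Letting $M\to\infty$ at fixed $k$ gives

$$H_0=A(0)K_0+B_0(K_++K_-),$$

where $K_0=k+\nu$ and $K_+|k\rangle=\sqrt{(k+1)(k+2\nu)}\,|k+1\rangle$ generate SU(1,1). Its eigenfunctions are $e_k(E)=e_0(E)[k!/(2\nu)_k]^{1/2}P_k(E)$, where

$$e_0(E)=C_0\,e^{(q_0-\pi/2)E}\,|\Gamma(\nu+iE)|,\qquad C_0^{-2}=2\pi B_0^{2\nu}\Gamma(2\nu).\tag{9}$$

The $P_k$ are the Meixner-Pollaczek polynomials, with generating function $(1-e^{iq_0}z)^{-\nu+iE}(1-e^{-iq_0}z)^{-\nu-iE}$, and the $e_k$ are orthonormal in $L^2(dE)$ [15]. At fixed $E$, Darboux's method [16] gives

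$$e_k=\sqrt{\frac2{\pi k}}\cos\Big[kq_0-E\ln\frac k{B_0}+\arg\Gamma(\nu+iE)+\nu\Big(q_0-\frac\pi2\Big)\Big]+o(k^{-1/2}).\tag{10}$$

The remainder is $O(k^{-3/2+|{\rm Im}E|})$ locally uniformly near the real axis, so Eq. (10) may be differentiated in $E$.

### 3.2 The oscillatory region

Let $m\le k\le y_3M$. We first construct an approximate solution of the Riccati equation,

$$\frac{c_k}{k}Z_k+\frac{c_{k-1}}{kZ_{k-1}}+\frac{d_k-E}{k}=O\big((\Lambda/k)^{r+1}\big).\tag{11}$$

Put $h=1/k$ and $\eta=E/k$. Since $1/M=xh$, the coefficients are smooth in $(x,h,\eta)$, and at $x=0$ they are those of $H_0$. The shift $k\to k-1$ maps $(x,h,\eta)$ to $(x(1-h),\,h/(1-h),\,\eta/(1-h))$.

Take $Z$ to be a polynomial of degree $r$ in $(h,\eta)$ with constant term $e^{iq(x)}$. At each degree the new coefficients enter Eq. (11) multiplied by $B(1-e^{-2iq})\ne0$. They are therefore determined recursively as smooth functions on $[0,y_3]$. In particular,

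$$\arg Z=q(x)+h\,q_1(x)-\frac{\eta}{\sqrt{D(x)}}+O(\Lambda^2/k^2),\tag{12}$$

where $q_1$ is smooth and the $x$-derivative of the remainder obeys the same bound. We fix $r\ge2$ so large that $\Lambda^{r+1}m^{-r}\le1/M$.

Given a real solution $u$ of the recurrence $Hu=Eu$, define $w_k$ by $u_k={\rm Re}\,w_k$ and $u_{k+1}={\rm Re}(Z_kw_k)$. The difference $w_{k+1}-Z_kw_k$ is purely imaginary. By Eq. (11), its product with $Z_{k+1}$ has real part $O((\Lambda/k)^{r+1})|w_k|$. Since ${\rm Im}\,Z\ge\kappa$, it follows that $w_{k+1}=Z_kw_k[1+O((\Lambda/k)^{r+1})]$. The imaginary part of Eq. (11) then shows that $c_k|w_k|^2\,{\rm Im}Z_k$ is conserved to the same accuracy per step. After multiplication by a constant, every nonzero real solution therefore has the form

$$u_k=R_k[\cos\vartheta_k+O(\varepsilon)],\qquad \vartheta_{k+1}-\vartheta_k=\arg Z_k,\tag{13}$$

$$R_k^2=\frac1{\pi c_k\,{\rm Im}Z_k}=\frac{2+O(\Lambda/k)}{\pi k\sqrt{D(x_k)}}.$$

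We call such a solution *normalized*.

The same argument applies to $H_0$ for all $k\ge m$, with $x=0$; we mark the corresponding quantities by a superscript $0$. If amplitude and phase are fixed at $k=\infty$, the error in Eq. (13) is $O(\Lambda^{r+1}k^{-r})$. Comparison with Eq. (10) shows that $e_k$ is normalized and that $q_1(0)=0$. Summing Eq. (12) from infinity gives

$$\vartheta^0_k=kq_0-E\ln\frac k{B_0}+\arg\Gamma(\nu+iE)+\nu\Big(q_0-\frac\pi2\Big)+O(\Lambda^2/k).\tag{14}$$

A product of two solutions contains the rapidly oscillating term $\cos(\vartheta_k+\vartheta_k')$. The increments of this phase stay away from multiples of $2\pi$, and their $j$th differences are $O(k^{-j})$. When it is summed against an amplitude that varies smoothly on the scale $k$, each summation by parts thus gains a factor $1/k$.

### 3.3 The region of small conversion

This region is controlled by a positive commutator, as in Mourre's method [17]. With $Y=K_+-K_-$,

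$$[H_0,Y]=A(0)(K_++K_-)+4B_0K_0\ge(4B_0-2|A(0)|)K_0\ge\kappa,$$

because $\pm(K_++K_-)\le2K_0$. If $z$ is supported in $k\le2m$, the expectation of the left side is at most $2\|(H_0-E)z\|\,\|Yz\|$. Hence

$$\|z\|\le Cm\,\|(H_0-E)z\|.\tag{15}$$

On such vectors $H-H_0=O(m^2/M)$, so the same inequality holds for $H$.

Let $u$ be the *left solution*, which satisfies the recurrence for $0\le k<M$. Scale it so that $(u_{2m},u_{2m+1})$ has the same length as $(e_{2m},e_{2m+1})$, of order $m^{-1/2}$. Let $\bar u$ and $\bar e$ be the truncations to $k\le2m$. The vectors $(H-E)\bar u$ and $(H_0-E)\bar e$ each have two components, of size $O(m^{1/2})$. Equation (15) gives $\|\bar u\|,\|\bar e\|=O(m^{3/2})$. Therefore

$$c^0_{2m}e_{2m+1}u_{2m}-c_{2m}e_{2m}u_{2m+1}=\langle\bar e,(H-H_0)\bar u\rangle=O(\varepsilon).$$

The two pairs thus agree to $O(\varepsilon)$, once the sign of $u$ is chosen. Then $(H_0-E)(\bar u-\bar e)=O(\varepsilon)$, and Eq. (15) yields

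$$\|\bar u-\bar e\|=O(\varepsilon).\tag{16}$$

In particular $u$ is normalized, and $\vartheta_m=\vartheta_m^0+O(\varepsilon)$.

We now sum $\arg Z_k-\arg Z_k^0$ using Eq. (12). The remainders contribute $\sum_k O(x_k\Lambda^2/k^2)=O(\varepsilon)$, and the terms in $\eta$ form a Riemann sum for the last integral in Eq. (6). With Eqs. (7) and (14) we obtain

$$\vartheta_k=\sigma_k+E\tau(x_k)-\beta+O(\varepsilon+\Lambda^2/k),\tag{17}$$

where $\sigma_k$ is independent of $E$ and $\beta=\Theta(E)/2$. Any other normalized solution has the same phase increments, and so obeys Eq. (17) with another constant $\beta$.

Take two left solutions with energies $E,E'$, and put $\omega=E-E'$ and $\Delta=\beta-\beta'$. Let $f$ be smooth and supported in $[0,y_2]$, with $f(0)=0$. Then

$$\langle u,f(X)u'\rangle=\frac1\pi\int_0^\infty f(\xi(\tau))\cos(\omega\tau-\Delta)\,d\tau+O(\varepsilon).\tag{18}$$

Indeed, the sites $k<m$ contribute $O(\varepsilon)$. On the others $f(x_k)R_kR_k'=O(1/M)$, so one summation by parts removes the oscillating term and leaves a Riemann sum. If $f$ is supported in $[y_1,y_2]$, the same holds for any two normalized solutions. In both cases $f$ and its derivatives may be as large as fixed powers of $\Lambda$.

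### 3.4 The turning region

A double commutator treats $x_*<1$ and $x_*=1$ together. Let $F\in C^3$ vanish for $x\le y_1$. Put $U=xA$ and $G=x^2B^2$, and let $W$ be the off-diagonal part of $H/M$. With $p_k=F(x_{k+1})-F(x_k)$, the symmetric matrix $Q=[H,[H,F(X)]]$ has entries

$$Q_{kk}=-2(c_k^2p_k-c_{k-1}^2p_{k-1}),\qquad Q_{k,k+1}=-(d_{k+1}-d_k)c_kp_k,$$

$$Q_{k,k+2}=c_kc_{k+1}(p_{k+1}-p_k).$$

Taylor expansion, which needs the smoothness of $c_k^2$ but not that of $c_k$, gives

$$Q=WF''W-U'F'W-2GF''-2(GF')'+O(\|F\|_{C^3}/M).\tag{19}$$

Let $v,v'$ be normalized *right solutions*, which satisfy the recurrence for $1\le k\le M$. At these sites $Wv=(-U+O(\Lambda/M))v$. Also $\langle v,Qv'\rangle=\omega^2\langle v,Fv'\rangle$ and $4G-U^2=x^2D$. Hence

$$|\langle v,(LF+\omega^2F)v'\rangle|\le\frac{C\Lambda}M\|F\|_{C^3}\|v\|_+\|v'\|_+,\qquad L=x^2D\,\partial_x^2+\tfrac12(x^2D)'\partial_x .\tag{20}$$

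Here $\|\cdot\|_+$ is the norm over $x_k\ge y_1/2$. Along the classical pulse, $L=d^2/d\tau^2$.

First take $v=v'$ and $F=-x\chi$. Then $LF\ge\kappa$ on $[y_2,1]$, while Eq. (13) bounds the norm of $v$ over $[y_1/2,y_2]$. Equation (20) therefore gives $\|v\|_+=O(1)$.

Next we bound the tail in the forbidden region, by an estimate of Agmon type. Suppose $x_*<1$ and let $\rho_k=\max(x_k-x_*,0)$. On $[x_*,1]$ the function $A$ does not vanish, and

$$|d_k|-c_k-c_{k-1}\ge\frac{d_k^2-2c_k^2-2c_{k-1}^2}{|d_k|+c_k+c_{k-1}}\ge\kappa M\rho_k-C .$$

Thus $|\langle\rho v,(H-E)\rho v\rangle|\ge\sum_k(\kappa M\rho_k-C\Lambda)\rho_k^2v_k^2$. The recurrence also gives

$$\langle\rho v,(H-E)\rho v\rangle=-\sum_kc_k(\rho_{k+1}-\rho_k)^2v_kv_{k+1}=O(1/M).$$

Consequently

$$\sum_k\rho_k^3v_k^2=O(\Lambda/M).\tag{21}$$

Finally, for smooth $f$, let $F(\tau)$ solve $\ddot F+\omega^2F=f(\xi(\tau))$ with $\dot F(0)=0$ and $F(0)=F_0\in\{0,1\}$. Being even, $F$ is a smooth function of $\tau^2$, and hence of $x\in[y_1,x_*]$. Its derivatives are bounded by fixed powers of $\Lambda$. Extend it beyond $x_*$ by its Taylor polynomial of degree four. Then

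$$(L+\omega^2)(\chi F)=\chi f+[L,\chi]F+O(\Lambda^C\rho^3).$$

Take the matrix element between $v$ and $v'$. The left side and the last term contribute $O(\varepsilon)$, by Eqs. (20) and (21). The commutator term is supported in $[y_1,y_2]$ and is evaluated by Eq. (18). Two integrations by parts give

$$\int_0^\infty\cos(\omega\tau-\Delta)\,(\partial_\tau^2+\omega^2)(\chi F)\,d\tau=F_0\,\omega\sin\Delta,$$

and we arrive at

$$\langle v,\chi f\,v'\rangle=\frac1\pi\int_0^\infty(\chi f)(\xi(\tau))\cos(\omega\tau-\Delta)\,d\tau-\frac{F_0}{\pi}\,\omega\sin\Delta+O(\varepsilon).\tag{22}$$

### 3.5 Levels, matrix elements and norms

With $f=0$ and $F_0=1$, Eq. (22) gives $\omega\sin\Delta=O(\varepsilon)$. Any two energies in the window lie at distance at least $1$ from a common third. The constant $\beta$ of the right solution is therefore independent of $E$, modulo $\pi$ and up to $O(\varepsilon)$. Call it $\beta_0$.

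To count the levels, fix a site $K$ with $y_1<x_K<y_2$. Assign to each solution a phase $\theta_K$, continuous in $E$, by writing its values at $K,K+1$ as a multiple of $(\cos\theta_K,\cos(\theta_K+q(x_K)))$. Modulo $\pi$ this phase is $\vartheta_K+O(\varepsilon)$. By the Christoffel-Darboux identity, $u_{K+1}/u_K$ increases strictly with $E$ between its poles, while $v_{K+1}/v_K$ decreases. The difference of the two phases is thus strictly monotone. It equals $\Theta/2-\beta_0+O(\varepsilon)$ up to a fixed multiple of $\pi$, and eigenvalues occur exactly when it is a multiple of $\pi$.

Label the eigenvalues consecutively, with $E_0$ the lowest non-negative one. We have shown that

$$\Theta(E_j)=\theta+2\pi j+O(\varepsilon),\qquad\theta\equiv\Theta(E_0).\tag{23}$$

This rule has the form known from [5, 8]. It gives the level density $\Theta'/2\pi$, which resolves the peak at the separatrix noticed in [3].

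Let $u^j$ be the normalized left solution at $E_j$. It is also a right solution. Adding Eq. (18) for $(1-\chi)f$ to Eq. (22) with $F_0=0$, we find, for smooth $f$ with $f(0)=0$,

$$\langle u^j,f(X)u^{j'}\rangle=\frac{(-1)^{j-j'}}{2\pi}\int_{-\infty}^\infty f(\xi(\tau))\,e^{i(E_j-E_{j'})\tau}d\tau+O(\varepsilon).\tag{24}$$

For the norm, put $\bar\chi=1-\chi$ and write

$$\|u^j\|^2=\langle u^j,\chi u^j\rangle+\sum_k\bar\chi(x_k)\big[(u^j_k)^2-e_k^2\big]+I(M),\qquad I(M)=\sum_k\bar\chi(k/M)e_k^2 .$$

By Eq. (22), the first term is $\pi^{-1}\int_0^{x_*}\chi\,dx/(x\sqrt D)+O(\varepsilon)$.

In the second term, Eq. (16) allows us to insert a smooth factor rising from $0$ at $k=m$ to $1$ at $k=2m$. Repeated summation by parts then makes the oscillating terms $O(1/M)$. Smoothness in $(x,h,\eta)$ gives

$$R_k^2-(R^0_k)^2=\frac{2}{\pi k}\big(D(x_k)^{-1/2}-1\big)+O(x_k\Lambda/k^2).$$

The second term is therefore $\pi^{-1}\int\bar\chi\,(D^{-1/2}-1)\,dx/x+O(\varepsilon)$.

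For the third term, the Christoffel-Darboux identity and Eq. (10) give, as $K\to\infty$ at fixed $E$,

$$\sum_{k\le K}e_k^2=c_K^0(e_K\partial_Ee_{K+1}-e_{K+1}\partial_Ee_K)=\frac1\pi\Big[\ln\frac K{B_0}-{\rm Re}\,\psi(\nu+iE)\Big]+o(1).$$

On the other hand, Sec. 3.2 gives $I(2K)-I(K)=\pi^{-1}\ln2+O(\Lambda/K)$ uniformly for $K\ge M$. Summing this over $K=M,2M,4M,\dots$, and using the preceding formula to identify the limit, yields

$$\pi I(M)=\ln\frac M{B_0}-{\rm Re}\,\psi(\nu+iE)+\int\chi'\ln x\,dx+O(\varepsilon).$$

By Eq. (6) the three integrals add up to $\ln(4/|D_*'|)$. Hence

$$\|u^j\|^2=\frac{\Theta'(E_j)}{2\pi}+O(\varepsilon).\tag{25}$$

## 4 Time evolution

Let $\phi=\sum_k\phi_k|k\rangle$ be a unit vector with finitely many components, independent of $M$. The pure unstable condensate is $\phi=|0\rangle$. Put $\hat\phi(E)=\sum_k\phi_ke_k(E)$ and $t_l=(l+\frac12)T$, and define

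$$\Phi_l(s)=\frac1{\sqrt{2\pi}}\int\hat\phi(E)\,e^{-iEs-i(2l+1)\arg\Gamma(\nu+iE)}\,dE,\tag{26}$$

$$\Psi(s)=\sum_{|l|\le M}e^{-il\theta}\,\Phi_l(s-t_l).\tag{27}$$

The function $\hat\phi$ and its derivatives decay exponentially. Each $\Phi_l$ is therefore rapidly decreasing. It has unit norm and does not depend on $M$.

Our main result is the following. *For every smooth $f$ with $f(0)=0$ and every $\delta>0$, uniformly for $|t|\le M$,*

$$\boxed{\;\langle\phi|e^{iHt}f(X)e^{-iHt}|\phi\rangle=\int_{-\infty}^\infty f(\xi(t-s))\,|\Psi(s)|^2\,ds+O\big((1+|t|)M^{-1+\delta}\big).\;}\tag{28}$$

To prove it, take a smooth $\zeta$ equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. For each fixed $p$, $\|H^p\phi\|$ is bounded in $M$. Replacing $\phi$ by $\zeta(H/\Lambda)\phi$ therefore costs $O(1/M)$.

Expand this state in the $O(\Lambda T)$ eigenvectors $u^j$ of the window. Equation (16) gives $\langle u^j,\phi\rangle=\hat\phi(E_j)+O(\varepsilon)$, and Eqs. (24) and (25) supply the matrix elements and norms. By Eq. (23), each $E_j$ may be replaced by the root $\tilde E_j$ of $\Theta=\theta+2\pi j$ in the window, at a total cost $O((1+|t|)\varepsilon)$. To this accuracy the left side of Eq. (28) is $\int f(\xi(\tau))|\tilde\Psi(t+\tau)|^2d\tau$, where

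$$\tilde\Psi(s)=\sqrt{2\pi}\sum_j(-1)^j\,\frac{\zeta(\tilde E_j/\Lambda)\,\hat\phi(\tilde E_j)}{\Theta'(\tilde E_j)}\,e^{-i\tilde E_js}.$$

Poisson summation in the variable $(\Theta-\theta)/2\pi$ turns this into

$$\tilde\Psi(s)=\frac1{\sqrt{2\pi}}\sum_{l=-\infty}^\infty\int\zeta(E/\Lambda)\,\hat\phi(E)\,e^{i(l+1/2)(\Theta(E)-\theta)-iEs}\,dE .$$

When $|s|\le|t_l|/4$, the derivative of the phase is at least $|t_l|/4$ in modulus, and its higher derivatives are $O(|t_l|)$. Two integrations by parts then bound the $l$th term by $Ct_l^{-2}$. For $|s|\le2M$, the terms with $|l|>M$ thus add up to $O(1/M)$. In each remaining term, $\zeta$ can be removed at a cost $O(e^{-\kappa\Lambda})$. Hence $|\tilde\Psi|=|\Psi|+O(1/M)$ in this range, and $\tilde\Psi=O(\Lambda)$.

The range $|s|>2M$ is negligible, since both functions are $O(M)$ and $f(\xi(t-s))=O(e^{-|t-s|})$. As $\xi$ is even and $\delta$ is arbitrarily small, Eq. (28) follows.

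### 4.1 Separated pulses

Fix an integer $P$ and let $0\le t\le PT$. By the bound $Ct_l^{-2}$, all but a fixed number of terms in Eq. (27) are together negligible. The others are concentrated at points a distance $T$ apart. Uniformly in this range of times,

$$\langle f(X)\rangle_t=\sum_{l=0}^{P-1}\int f(\xi(t-t_l-s))\,|\Phi_l(s)|^2ds+o(1).\tag{29}$$

Each pulse has the classical shape and arrives with a random delay $s_l$ of density $|\Phi_l|^2$. Both sides are continuous in $\phi$, uniformly in $M$. Equation (29) therefore extends to any sequence of initial states that converges in norm.

From now on let $\phi=|0\rangle$. Then

$$\Phi_l(s)=\frac{C_0}{\sqrt{2\pi}}\int e^{(q_0-\pi/2)E-iEs}\,\frac{\Gamma(\nu-iE)^{l+1}}{\Gamma(\nu+iE)^{l}}\,dE .\tag{30}$$

For $l=0$, Mellin inversion shows that $e^{-s_0}/B_0$ has the Gamma distribution of index $2\nu$. A first delay of this kind is familiar from superradiance [18]. Since $s$ acts as $-i\partial_E$ in Eq. (26) and $e_0$ is real, the later delays satisfy

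$$\langle s_l\rangle=-(2l+1)[\ln B_0+\psi(2\nu)],\qquad{\rm Var}\,s_l=\psi'(2\nu)+4l(l+1)\Sigma^2 .$$

Here $\Sigma^2>0$ is the variance of ${\rm Re}\,\psi(\nu+iE)$ in the distribution $e_0^2\,dE$. The width of a pulse thus reaches the spacing $T$ at times of order $\ln^2N$. From then on the interference terms in Eq. (27) have to be kept.

We shall also need the probability of a long delay. For $s\to+\infty$, move the contour in Eq. (30) below $E=-i\nu$, which Stirling's formula permits. The pole there has order $l+1$, and its residue gives

$$|\Phi_l(s)|\sim\frac{\sqrt{2\pi}\,C_0\,s^le^{-\nu s}}{l!\,\Gamma(2\nu)^l}.$$

Hence, as $a\to\infty$,

$${\rm Prob}(s_l>a)\sim\frac{C_1}{l!^2}\Big(\frac a{\Gamma(2\nu)}\Big)^{2l}e^{-2\nu a},\tag{31}$$

where $C_1=\pi C_0^2/\nu$ does not depend on $l$.

### 4.2 Comparison with classical ensembles

By a classical ensemble we mean any probability distribution of initial points $(x,\varphi)$, evolved with the classical Hamiltonian ${\cal E}$. It may depend on $M$ in an arbitrary way. This includes the truncated Wigner approximation on this phase space, for any positive initial distribution. We denote ensemble averages by a bar and prove the following.

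*There are ensembles which reproduce $\langle f(X)\rangle_t$ up to $o(1)$ for $0\le t\le2T$. On the other hand, there is a constant $\kappa>0$ such that, for all large $M$ and every ensemble,*

$$\sup_{0\le t\le3T}\big|\langle X\rangle_t-\overline{x(t)}\big|\ge\kappa.\tag{32}$$

Consider first a single orbit with small ${\cal E}\ne0$ which comes close to $x=0$. By Eq. (4), $x$ moves monotonically back and forth between a simple zero near $0$ and a simple zero near $x_*$. The second order equation obtained by differentiating Eq. (4) depends smoothly on ${\cal E}$. The motion around each maximum therefore tends to $\xi$ on bounded intervals, and the period diverges as ${\cal E}\to0$. By monotonicity, $x$ is small away from the maxima. Uniformly in $t$,

$$x(t)=\sum_i\xi(t-\tau_i)+o(1)\qquad({\cal E}\to0),\tag{33}$$

where the times $\tau_i$ of the maxima are equally spaced. For ${\cal E}=0$ the sum has at most one term.

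To reproduce two pulses, draw $s_0$ and $s_1$ independently with densities $|\Phi_0|^2$ and $|\Phi_1|^2$. The period is continuous in small ${\cal E}>0$ and takes every large value. With probability tending to one, we can thus choose an orbit of period $T+s_1-s_0$ with a maximum at $t_0+s_0$. Averaging gives Eq. (29) with $P=2$.

Now suppose that the supremum in Eq. (32) tends to zero along a sequence of ensembles with $M\to\infty$. Taking $t=0$ shows that $x(0)$, and hence ${\cal E}$, tends to zero in probability. After discarding a vanishing fraction of the orbits, we may use Eq. (33).

For $l=0,1,2$, consider the mean density of the points $\tau_i-t_l$. Its mass on each unit interval is at most one. By Eqs. (29) and (33), each of its vague limit points $\mu$ satisfies $\xi*\mu=\xi*|\Phi_l|^2$. Integration shows that $\mu$ has unit mass. The Fourier transform of $\xi$ is analytic and has only isolated zeros, so $\mu=|\Phi_l|^2ds$. A bounded window eventually contains at most one maximum. The offset $s_l$ of the maximum nearest to $t_l$ therefore converges in distribution to the quantum delay.

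Both $T+s_1-s_0$ and $T+s_2-s_1$ are multiples of the period. Their difference is bounded in probability while the period diverges, so they coincide with probability tending to one. Passing to a subsequence, we obtain a joint distribution with marginals $|\Phi_l|^2$ in which

$$s_0+s_2=2s_1.\tag{34}$$

We show that no such distribution exists. For large $a$ put $b=[a/\Gamma(2\nu)]^2$ and $p=C_1b\,e^{-2\nu a}$, and define

$$z_0=\frac b2\,e^{2\nu(s_0-a)},\qquad z_1=e^{2\nu(s_1-a)},\qquad z_2=\frac2b\,e^{2\nu(s_2-a)}.$$

Equation (34) gives $z_1^2=z_0z_2$, so that $2z_1\le z_0+z_2$. Writing $(\cdot)_+$ for the positive part, we deduce

$$2\min\{(z_1-1)_+,1\}\le\min\{(z_0-1)_+,2\}+\min\{(z_2-1)_+,2\}.$$

Taking averages,

$$2\int_1^2{\rm Prob}(z_1>z)\,dz\le\int_1^3\big[{\rm Prob}(z_0>z)+{\rm Prob}(z_2>z)\big]\,dz.\tag{35}$$

All the thresholds for $s_l$ which occur here are $a+O(\ln a)$. Uniformly for $1\le z\le3$, Eq. (31) therefore gives

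$${\rm Prob}(z_1>z)\sim\frac pz,\qquad{\rm Prob}(z_0>z)\sim{\rm Prob}(z_2>z)\sim\frac p{2z}.$$

Dividing Eq. (35) by $p$ and letting $a\to\infty$ yields $\ln4\le\ln3$. This contradiction proves Eq. (32).

## 5 Concluding comments

After a quench to an unstable condensate, the classical equations still give the shape of each pulse, but the arrival times remain quantum mechanical as $N\to\infty$. In Eq. (26) the delays are represented by the operators $-i\partial_E-(2l+1){\rm Re}\,\psi(\nu+iE)$. These satisfy Eq. (34) but do not commute, and their distributions violate the classical inequality (35). The argument is in the spirit of Leggett and Garg [19], although it uses the classical equations of motion and needs only the mean composition at single times.

Since only the structure (1)-(3) was used, the results also cover the sectors with an odd number of converted atoms, for which $\nu=3/4$. They apply as well to the Tavis-Cummings problem of [8, 9], for which $\nu=1/2$.

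Some limitations remain. The phase $\theta$ is fixed by one eigenvalue, and we have not given it in closed form. It drops out of Eqs. (29) and (32), and when $d_k\equiv0$ the symmetry of the spectrum allows $\theta=0$ for even $M$ and $\theta=\pi$ for odd $M$. We have not estimated the constant in Eq. (32). Initial states far from the unstable condensate, such as the nearly pure atomic state evolved in [3], lie outside Eq. (28). Finally, the results concern the loss-free single-mode models, so losses and spatial excitations will limit the number of pulses over which they describe an experiment.
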